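# A short proof that the stochastic Stokes' drift never vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Dolbeault and Kowalczyk conjectured that every non-constant travelling periodic potential transports Brownian particles in its direction of travel. Kondratyev, Urbano and Vorotnikov proved this using relative entropy estimates and a variational inequality. We give a one-page proof of the whole theorem: the existence of the bulk velocity, its value, its sign, and exponential convergence to it. The sign follows from $e^d\ge 1+d$. The rest follows from the fact that one explicit weighted mean of the flux is the same for every probability density. No stationary solution, fixed point theorem or entropy is needed. The proof also shows that the centre of mass never deviates from uniform motion by as much as one wavelength. This improves the error term $T^{-1/2}$ in the semiadiabatic limit of tilting ratchets to $T^{-1}$.

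## 1. The theorem and its history

Let $\psi\in C^4(\mathbb R)$ be $1$-periodic and let $\omega\neq0$. The stochastic Stokes' drift is described by

$$
\rho_t=\rho_{xx}+\big(\psi'(x-\omega t)\,\rho\big)_x ,\qquad x\in\mathbb R,\ t>0. \tag{1}
$$

The initial datum is a continuous probability density with finite first moment. A general diffusion coefficient is reduced to $1$ by rescaling $t$, $\psi$ and $\omega$. The centre of mass is $\bar x(t)=\int_{\mathbb R}x\rho(x,t)\,dx$, and its limiting velocity is called the *bulk velocity*.

Define

$$
k(s)=\frac{\omega e^{-\omega s}}{1-e^{-\omega}},\qquad
Z=\int_0^1\!\!\int_0^1 k(s)\,e^{\psi(x)-\psi(x+s)}\,ds\,dx,\qquad
A=\frac{\omega}{Z},\qquad v=\omega-A .
$$

For either sign of $\omega$, the function $k$ is a positive probability density on $[0,1]$. It satisfies $k'=-\omega k$ and $k(0)-k(1)=\omega$.

**Theorem 1.**

**(a)** *We have $0\le v/\omega<1$, and $v=0$ if and only if $\psi$ is constant.*

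**(b)** *For every solution of (1) and all $0\le t_1\le t_2$,*
$$|\bar x(t_2)-\bar x(t_1)-v\,(t_2-t_1)|<1 .$$

**(c)** *For every solution of (1) there is a constant $C$ such that*
$$|\bar x'(t)-v|\le Ce^{-16t/Z}\qquad(t>0).$$

*In particular, the bulk velocity exists and equals $v$ for all initial data. For every non-constant $\psi$ it lies strictly between $0$ and $\omega$.*

### Previous work

Blanchet, Dolbeault and Kowalczyk [2, 3] showed that the velocity of the centre of mass converges exponentially to $\omega-A$. They conjectured its positivity for $\omega>0$ in [2]; see also [9, §4.4.1]. The expression for $A$ is Stratonovich's classical formula for the current in a tilted periodic potential.

The proof of the conjecture is the headline result of Kondratyev, Urbano and Vorotnikov [7], and it is the theorem we reprove. Their argument has three stages.

1. They construct a time-periodic solution on the circle by Schauder's theorem.
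2. They show that it attracts other solutions, using relative entropy and the logarithmic Sobolev and Csiszár–Kullback inequalities.
3. They compute this solution and bound $A$ by minimizing a non-convex functional, using two changes of unknown and the Cauchy–Schwarz inequality.

The shortest alternative I know can be assembled from the physics literature. One constructs the positive stationary density $g^*$ in the moving frame and identifies the velocity with a $g^*$-average. The identification uses either relaxation to $g^*$ or the solvability condition of a cell problem [8, 12]. Dividing the stationary equation by $g^*$ gives $\omega=A\int_0^1 dx/g^*$ (see [1, Appendix B] and [6, §V.C]). Cauchy–Schwarz then gives $A/\omega\le 1$. This is an instance of the bound on the Stokes efficiency [11]; see also [4, §3.11].

### What is new

Both routes pass through the steady state. Ours does not.

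- The sign is read off the definition of $Z$, by writing $Z-1$ as the integral of a nonnegative function.
- The velocity is found by integration by parts, from the identity (5) below. This identity holds at every instant, so parts (a) and (b) settle the conjecture without any convergence or solvability theorem.
- The same weight gives exponential convergence in a few lines, because we estimate the flux rather than the density.

For inequality (a) alone, the saving over the physicists' argument is modest. The main saving is in the proof of the complete theorem. We also obtain statements that are not in [7]: the universal bound (b), the explicit rate in (c), and the improved semiadiabatic estimate of Section 3.

The auxiliary functions themselves are classical. Up to normalization, our weight $p$ is one of the functions $I_\pm$ in the effective diffusion formula of [10]. The function $\chi$ is the corrector of periodic homogenization [8, 12].

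## 2. Proof of Theorem 1

Integrals without limits are over the circle $\mathbb T=\mathbb R/\mathbb Z$. For $f\in C^1(\mathbb T)$ we have

$$\operatorname{osc}f:=\max f-\min f\le\tfrac12\int|f'|,$$

since two arcs join a minimum point to a maximum point.

Pass to the moving frame and wrap the solution around the circle:

$$
g(x,t)=\sum_{n\in\mathbb Z}\rho(x+n+\omega t,\,t),\qquad b=\psi'+\omega,\qquad J=g_x+bg .
$$

Thus $J$ is the leftward probability flux. Multiplying (1) by $x$ and integrating gives $\bar x'=-\int\psi' g$. Hence, for $t>0$,

$$
g>0,\qquad \int g=1,\qquad g_t=J_x,\qquad \bar x'=\omega-\int J . \tag{2}
$$

As in [7], these finite-time manipulations are justified by standard linear parabolic theory, namely the Gaussian bounds for the fundamental solution, its positivity, and interior regularity [5, Chapters 1–3]. That theory also shows that $\bar x$ is continuous at $t=0$, and that $g$ and $g_x$ are $C^2$ in $x$ and $C^1$ in $t$ for $t>0$. We quote nothing about large times.

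### (a) The sign

Put $d(x,s)=\psi(x)-\psi(x+s)$. By periodicity, $\int d(x,s)\,dx=0$ for every $s$. Therefore

$$
Z-1=\int_0^1\!\!\int_0^1 k(s)\,\big(e^{d}-1-d\big)\,ds\,dx . \tag{3}
$$

The integrand is nonnegative and vanishes only where $d=0$. So $Z\ge1$, with equality exactly when $\psi$ is constant. Since $v/\omega=1-1/Z$, this proves (a).

### (b) The velocity

Define a positive probability density on $\mathbb T$ by

$$
p(x)=\frac1Z\int_0^1k(s)\,e^{d(x,s)}\,ds .
$$

We have $(b(x)-\partial_x)(ke^d)=(\omega+\psi'(x+s))\,ke^d=-\partial_s(ke^d)$. Integrating in $s$ and using $d(x,0)=d(x,1)=0$, we get

$$
bp-p'=\frac{k(0)-k(1)}{Z}=A. \tag{4}
$$

Consequently, at every time $t>0$,

$$
\int pJ=\int (bp-p')\,g=A . \tag{5}
$$

Let $\chi(x)=\int_0^x(p-1)$, which is periodic. By (2) and (5),

$$
\bar x'-v=A-\int J=\int(p-1)J=-\int\chi J_x=-\frac{d}{dt}\int\chi g . \tag{6}
$$

The average $\int\chi g$ always lies between $\min\chi$ and $\max\chi$, and

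$$\operatorname{osc}\chi\le\tfrac12\int|p-1|<\tfrac12\int(p+1)=1 .$$

Integrating (6) from $t_1$ to $t_2$ proves (b).

### (c) Exponential convergence

Put $w=J-A$ and $E(t)=\int pw^2$. Since $g_t=w_x$, we have $w_t=w_{xx}+bw_x$. Integration by parts and (4) give

$$
\tfrac12E'=-\int pw_x^2+\int(bp-p')\,ww_x=-\int pw_x^2 .
$$

Dividing (4) by $p$ and integrating gives $\int 1/p=\omega/A=Z$.

By (5), $\int pw=0$, so $E\le\int p(w-c)^2$ for every constant $c$. Take $c$ to be the midpoint of the range of $w$, and apply Cauchy–Schwarz:

$$
E\le\tfrac14(\operatorname{osc}w)^2\le\tfrac1{16}\Big(\int|w_x|\Big)^2\le\frac Z{16}\int pw_x^2 .
$$

Thus $E'\le-32E/Z$. For $t\ge1$ it follows that

$$
|\bar x'(t)-v|=\Big|\int w\Big|\le\sqrt{ZE(t)}\le\sqrt{ZE(1)}\;e^{-16(t-1)/Z}.
$$

For $t\le1$ use $|\bar x'|\le\max|\psi'|$. This proves (c) and completes the proof of Theorem 1. ∎

### Two remarks

**Remark 1 (the functional inequality of [7]).** For a positive $F\in C[0,1]$, let

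$$
\mathcal V_\omega(F)=(e^\omega-1)\int_0^1\!\!\int_0^x\frac{F(y)}{F(x)}\,dy\,dx+\int_0^1\!\!\int_0^1\frac{F(y)}{F(x)}\,dy\,dx .
$$

Write $F(x)=e^{\psi(x)+\omega x}$ on $[0,1)$ and extend $\psi$ periodically. The substitution $s=x-y \bmod 1$ gives

$$
\mathcal V_\omega(F)=\int_0^1\!\!\int_0^1e^{\omega(1-s)}e^{\psi(y)-\psi(y+s)}\,ds\,dy=\frac{e^\omega-1}{\omega}\,Z .
$$

So our $A$ is the constant $(e^\omega-1)/\mathcal V_\omega(F)$ of [7].

Identity (3) only needs $\psi$ to be bounded and measurable. It therefore also proves [7, Proposition 4.1]: $\mathcal V_\omega(F)\ge(e^\omega-1)/\omega$, with equality exactly when $F=Ce^{\omega x}$.

**Remark 2 (a quantitative form).** Replacing $k$ by its minimum in (3) gives

$$
\frac{v}{\omega-v}=Z-1\ \ge\ \frac{|\omega|}{e^{|\omega|}-1}\Big(\int e^{\psi}\int e^{-\psi}-1\Big).
$$

## 3. Application to tilting ratchets

Identity (6) also gives the adiabatic and semiadiabatic limits of [7]. Consider

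$$
\rho_t=\rho_{xx}+\big((\psi'(x)+H(t))\rho\big)_x , \tag{7}
$$

where $H$ is piecewise constant and $T$-periodic, and the initial data are as before. Write $A=A(\omega)$ and $M_0=\max|\psi'|$. Let

$$V_n=\frac{\bar x((n+1)T)-\bar x(nT)}{T}$$

be the mean velocity during the $n$-th period. The bulk velocity studied in [7] is $\lim_n V_n$. We bound each $V_n$ individually.

**Theorem 2.** *Let $\omega>0$. The following hold for every solution of (7) and every $n\ge0$.*

**(i)** *If $H=\omega$ on $(0,T/2)$ and $H=-\omega$ on $(T/2,T)$, then*
$$\Big|V_n+\frac{A(\omega)+A(-\omega)}2\Big|<\frac2T .$$

**(ii)** *If $H=\Omega$ on $(0,\tau)$ and $H=\omega$ on $(\tau,T)$, where $0<\tau<T$ and $\Omega\tau+\omega(T-\tau)=0$, then*
$$|V_n-v|<(M_0+v)\frac\tau T+\frac1T\le\frac{2M_0\tau+1}{T}.$$

*Proof.* Put $g(x,t)=\sum_{j\in\mathbb Z}\rho(x+j,t)$. Then $\bar x'=-H-\int\psi'g$.

Consider a time interval of length $\ell$ on which $H=\omega$. There $g_t=J_x$ as in Section 2, and $\bar x'=-\int J$. The last three equalities in (6) show that the displacement of $\bar x$ over this interval is

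$$-A(\omega)\,\ell+\theta,\qquad|\theta|<1 .$$

The same holds with $-\omega$ in place of $\omega$. Adding the two half-periods gives (i).

In (ii), the displacement while $H=\Omega$ is $-\Omega\tau+\eta_n=\omega(T-\tau)+\eta_n$, where $|\eta_n|\le M_0\tau$. Adding the displacement while $H=\omega$ gives

$$
TV_n=v\,(T-\tau)+\eta_n+\theta_n,\qquad|\theta_n|<1. \tag{8}
$$

This proves the first inequality. For the second, solutions of (1) satisfy $|\bar x'|\le M_0$, so $v\le M_0$ by Theorem 1. ∎

Part (i) gives the adiabatic limit of [7, Theorem 3.1] with the same order $1/T$. The constant is now absolute and there is no remainder term, although the constant in [7] can be smaller for a particular potential.

Part (ii) improves [7, Corollary 4.5], where the error is $O(T^{-1/2}+\tau/T)$ uniformly for bounded $\omega$. Here it is $O(T^{-1}+\tau/T)$ uniformly for all $\omega>0$. It also makes [7, Corollary 4.6] explicit. For non-constant $\psi$, the centre of mass advances in every period as soon as $T\ge(2M_0\tau+1)/v$.

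## Appendix. Recovering the constants of [7]

Nothing above depends on this appendix. In [7], the convergence rate and the semiadiabatic error are expressed through a logarithmic Sobolev constant. For completeness we derive those forms too.

The computation that gave (4) shows that

$$g^*(x)=\frac1Z\int_0^1k(s)\,e^{\psi(x-s)-\psi(x)}\,ds$$

is a positive probability density with $g^*_x+bg^*=A$. Integrating gives $v=-\int\psi'g^*$, which is the formula for the bulk velocity in [7]. With $r=g/g^*$ we have $J=g^*r_x+Ar$.

As in [7], let $\gamma>0$ be a constant such that

$$
\gamma\int h\ln\frac h{g^*}\le\int h\,\Big|\Big(\ln\frac h{g^*}\Big)_x\Big|^2 \tag{9}
$$

for all positive $C^1$ probability densities $h$.

**Theorem 1(c) also holds with the rate $\gamma/2$ of [7, Corollary 2.5].** We use the standard linearization of (9). Taking $h=g^*(1+\varepsilon(r-1))$ and letting $\varepsilon\to0$ gives

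$$\gamma N\le2\int g^*r_x^2,\qquad\text{where } N=\int g^*(r-1)^2 .$$

Hence

$$N'=2\int(r-1)J_x=-2\int g^*r_x^2\le-\gamma N .$$

For $t\ge1$ we conclude that $|\bar x'-v|=|\int\psi'(g-g^*)|\le M_0\sqrt N\le Ce^{-\gamma t/2}$.

**The inequality of [7, Theorem 4.4].** Here we follow the entropy computation of [7], with a recursion in place of its fixed point argument. In the setting of Theorem 2(ii), put $S(t)=\int g\ln r$ and $M_1=\max|g^*_x/g^*|$. Since $g_t=(g^*r_x+Ar+(H-\omega)g)_x$, integration by parts and (9) give

$$
S'=-\int g\,\frac{r_x^2}{r^2}+(H-\omega)\int g\,\frac{g^*_x}{g^*}\le-\gamma S+M_1|H-\omega| .
$$

Because $|\Omega-\omega|\tau=\omega T$, the numbers $S_n=S(nT+\tau)$ satisfy

$$S_{n+1}\le e^{-\gamma(T-\tau)}S_n+M_1\omega T .$$

Therefore $\limsup_n S_n\le M_1\omega T/(1-e^{-\gamma(T-\tau)})$.

The Csiszár–Kullback inequality $\|g-g^*\|_{L^1}^2\le2S$ bounds the last term of (8):

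$$
|\theta_n|=\Big|\int_{nT+\tau}^{(n+1)T}\!\!\int\psi'(g-g^*)\,dx\,dt\Big|\le\frac{2^{3/2}M_0}{\gamma}\sqrt{S_n}.
$$

Substituting this in (8), we obtain

$$
\limsup_{n\to\infty}|V_n-v|\le(M_0+v)\frac\tau T+\frac{2^{3/2}M_0}{\gamma}\left(\frac{M_1\,\omega}{T\,(1-e^{-\gamma(T-\tau)})}\right)^{1/2},
$$

which is the bound stated in [7].
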